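\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\calL}{\mathscr L}
\newcommand{\calN}{\mathscr N}
\newcommand{\calQ}{\mathscr Q}
\newcommand{\calT}{\mathscr T}
\newcommand{\n}{\Vert}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\MA}{{\bf (A)}}
\newcommand{\MF}{{\bf (F)}}
\newcommand{\MG}{{\bf (G)}}

\begin{document}

\title[Sharp H\"older rates for the Euler scheme]{Sharp pathwise H\"older rates for the implicit Euler scheme for semi-linear SPDEs in UMD spaces}
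\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the pathwise H\"older error of the implicit-linear Euler scheme for
\[
dU(t)=AU(t)\,dt+F(t,U(t))\,dt+G(t,U(t))\,dW_H(t),\qquad U(0)=x_0,
\]
where $A$ generates an analytic semigroup on an arbitrary \textsc{umd} Banach space. Let $x_0$, $F$, $G$ have spatial regularity $\eta$, $\theta_F$, $\theta_G$ in the fractional scale of $A$. For time-independent Lipschitz coefficients, the error in the discrete $\gamma$-H\"older norm, $\gamma<\frac12$, is bounded in every $L^p(\Omega)$ by a multiple of
\[
n^{-\frac12}+n^{-(\eta-\gamma)}+n^{-(1+\theta_F-\gamma)}+n^{-(\frac12+\theta_G-\gamma)}\sqrt{\log n},
\]
and none of these terms can be improved. This sharpens a theorem of Cox and van Neerven and removes its assumption of property $(\alpha)$. For the heat equation with multiplicative space-time white noise we obtain the exact rate $n^{-(\frac14-\gamma)}$, without a logarithm.
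\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article identifies the order of pathwise H\"older convergence of the implicit-linear Euler scheme for the stochastic Cauchy problem
\begin{equation}\label{SEE}
\left\{\begin{aligned}
dU(t)&=AU(t)\,dt+F(t,U(t))\,dt+G(t,U(t))\,dW_H(t),\quad t\in[0,T],\\
U(0)&=x_0.
\end{aligned}\right.
\end{equation}
We work in the framework of Cox and van Neerven \cite{CvN}. The state space $X$ is a \textsc{umd} space of type $\tau\in(1,2]$, the operator $A$ generates an analytic semigroup $S$ on it, and $W_H$ is a cylindrical Brownian motion. We write $X_\theta$ for the fractional domain and extrapolation spaces of $A$, and put
\[
\kappa:=\tfrac1\tau-\tfrac12\in[0,\tfrac12).
\]
Our hypotheses \MF{} and \MG{}, stated in Subsection \ref{ss:setting}, are global Lipschitz conditions in the state variable together with H\"older conditions in time. They involve three exponents,
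\[
\theta_F>-1+\kappa,\qquad \theta_G>-\tfrac12,\qquad \nu\in(0,\tfrac12].
\]
The first two describe the spatial regularity of $F$ and $G$. The third describes their regularity in time; for time-independent coefficients $\nu=\frac12$.

The proof first establishes the critical rate in a space of processes whose radonifying norm on each interval $I$ is $O(|I|^{1/2})$. This is done by reducing the convolutions to scalar kernels through the resolvent. To pass to pathwise estimates, we replace the diffusion coefficient by its Euler approximation on a coarser grid. The leading part of the error then becomes conditionally Gaussian, and the logarithm can be read off from Gaussian concentration.

\subsection*{The Euler scheme}
Let $h=T/n$, $t_j=jh$, $\Delta W_j=W_H(t_j)-W_H(t_{j-1})$ and $E=(I-hA)^{-1}$. The scheme is given by $V_0^{(n)}=x_0$ and
\begin{equation}\label{scheme}
V_j^{(n)}=E\big[V^{(n)}_{j-1}+hF(t_{j-1},V^{(n)}_{j-1})+G(t_{j-1},V^{(n)}_{j-1})\Delta W_j\big],\quad 1\le j\le n.
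\end{equation}
We compare $v^{(n)}=(V_j^{(n)})_{j=0}^n$ with $u=(U(t_j))_{j=0}^n$, where $U$ is the mild solution, in the norm
\[
\n x\n_{c_\gamma}=\n x\n_{c_\gamma^{(n)}([0,T];X)}:=\max_j\n x_j\n+\max_{i<j}\frac{\n x_j-x_i\n}{(t_j-t_i)^\gamma}.
\]
According to \cite[Theorem 1.1]{CvN}, if $X$ has Pisier's property $(\alpha)$ and $2<p<\infty$, then the error is $O(n^{-\delta})$ in $L^p(\Omega;c_\gamma)$ whenever
\begin{equation}\label{old}
\gamma+\delta+\tfrac1p<\min\big\{1-\kappa+(\theta_F\wedge0),\ \tfrac12+(\theta_G\wedge0),\ \eta\big\}.
\end{equation}
Our main result is the following.

\begin{theorem}[Sharp H\"older rate]\label{t:main}
Assume \MA, \MF, \MG. Let $0<p<\infty$ and
\[
0\le\gamma<\min\{\tfrac12,\ \eta,\ 1+\theta_F,\ \tfrac12+\theta_G\},
\]
and put
\begin{equation}\label{epsn}
\eps_n:=n^{-\nu}+n^{-(\eta-\gamma)}+n^{-(1+\theta_F-\gamma)}+n^{-(\frac12+\theta_G-\gamma)}\sqrt{\log n}.
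\end{equation}
There are $C$ and $n_0$ such that for all $x_0\in L^p(\Omega,\F_0;X_\eta)$ and $n\ge n_0$,
\[
\big(\E\n u-v^{(n)}\n_{c_\gamma}^p\big)^{\frac1p}\le C\eps_n\big(1+\n x_0\n_{L^p(\Omega;X_\eta)}\big).
\]
Both $C$ and $n_0$ depend on $F$ and $G$ only through the exponents and the constant $L$ in \MF{} and \MG.
\end{theorem}

The hypotheses are implied by those of \cite{CvN}; see Remark \ref{r:compare}. Property $(\alpha)$ is no longer needed, the endpoint exponents are reached, and the losses $\frac1p$ and $\kappa$ in \eqref{old} have disappeared. Moreover, $\gamma$ is not subtracted from $\nu$, so that additional spatial regularity does improve the H\"older rate. For example, if the coefficients are time-independent, $\theta_G>\gamma$, $\theta_F\ge\gamma-\frac12$ and $\eta\ge\gamma+\frac12$, then $\eps_n\eqsim n^{-1/2}$, whereas \eqref{old} only allows $\delta<\frac12-\gamma-\frac1p$.

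When the maximum over the grid is taken outside the expectation, we obtain the critical rate $n^{-\zeta}$ with no logarithm (Theorem \ref{t:critical}), where
\begin{equation}\label{zeta}
\zeta:=\min\{\nu,\ \eta,\ 1+\theta_F,\ \tfrac12+\theta_G\}.
\end{equation}
Corollary \ref{c:as} is an almost sure version of Theorem \ref{t:main}.

\subsection*{An example: the stochastic heat equation}
For the Dirichlet heat equation on $(0,1)$ with multiplicative space-time white noise, we measure the error with $2\beta$ spatial derivatives in $L^q(0,1)$, $2\le q<\infty$. Theorem \ref{t:heat} shows that its $L^p(\Omega;c_\gamma)$-norm is
\[
O\big(n^{-(\frac14-\beta-\gamma)}\big),\qquad \beta+\gamma<\tfrac14,
\]
and that additive noise attains this order. In \cite{CvN} the exponent is $\frac14-\beta-\gamma-\frac1p-\epsilon$, for a wider class of elliptic operators.

\subsection*{Optimality of the rate}
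Over the class of admissible data, the worst-case error is of order exactly $\eps_n$. This is so already for a self-adjoint operator and one-dimensional additive noise.

\begin{theorem}[Lower bounds]\label{t:lower}
Let $T=1$, $H=\R$, $X=\ell^2$, and $Ae_k=-ke_k$ for $k\ge0$. Fix exponents as in Theorem \ref{t:main}.
\begin{enumerate}
\item There are $L,c>0$ such that for each $n\ge2$ one can find $F,G$ satisfying \MF, \MG{} with constant $L$, and $x_0$ with $\n x_0\n_{X_\eta}\le L$, for which $\P(\n u-v^{(n)}\n_{c_\gamma}\ge c\eps_n)\ge c$.
\item With $\eps_n$ replaced by its last term, the bound in {\rm(1)} holds for every approximation that is measurable with respect to $\Delta W_1,\dots,\Delta W_n$.
\item If $0<a_n=o\big(n^{-(\frac12+\theta_G-\gamma)}\sqrt{\log n}\big)$, there is a single constant coefficient $G\in X_{\theta_G}$ such that $\limsup_n a_n^{-1}\E\n u-v^{(n)}\n_{c_\gamma}=\infty$ for $F=0$, $x_0=0$.
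\end{enumerate}
\end{theorem}

This settles the question of the critical rate $n^{-1/2}$ for $\theta_G=0$, which is discussed in the introduction of \cite{CvN}. For time-independent coefficients with $\theta_F\ge-\frac12$ and $\eta\ge\frac12$, it holds at fixed times, without type $2$ or maximal regularity. In the pathwise uniform norm it fails by exactly the factor $\sqrt{\log n}$, even in the presence of both.

The examples in Section \ref{sec:lower} also show that the theorem is false for $\gamma=\frac12$, and that $\kappa$ cannot be removed from the two hypotheses in which it still occurs. We do not decide the borderline case $\theta_F=-1+\kappa$, we do not determine the logarithmic factor for $\gamma\ge\frac12$, and we do not treat locally Lipschitz coefficients.

\subsection*{Earlier work on pathwise rates}
The solution theory of \eqref{SEE} in \textsc{umd} spaces is due to van Neerven, Veraar and Weis \cite{NVW07,NVW08}. To our knowledge \cite{CvN} has remained the best pathwise result in that generality. A general method for passing from fixed times to H\"older norms, at the cost of $\gamma+\epsilon$ in the exponent, is given in \cite{CHJNW}.

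Sharper results are known in smaller classes of spaces. At fixed times, critical rates were obtained by Gy\"ongy \cite{Gy} for the heat equation and by Kruse \cite{Kr} in Hilbert spaces. Van Neerven and Veraar \cite{NV} proved pathwise uniform rates with a factor $\sqrt{\log n}$ for linear equations in $2$-smooth spaces. Klioba and Veraar \cite{KV} did so for semi-linear equations governed by contraction semigroups on Hilbert spaces, when the nonlinearities preserve a smoother subspace. See \cite{CvW} for related supremum and H\"older bounds. Discrete stochastic maximal regularity in spaces of type $2$ is developed in \cite{LX,EV}; it yields a sharp time-integrated error bound for linear equations \cite{LX} and maximal estimates in trace spaces \cite{EV}. These tools are not available under our assumptions. In fact the standard maximal inequality for stochastic convolutions can fail for analytic semigroups \cite{VvW}. For ordinary stochastic differential equations with smooth coefficients, the rate $\frac12$ in H\"older norms appears in \cite{HN}. Lower bounds go back to \cite{CC,DG}, see also \cite{BGJK}, and the role of $\sqrt{\log n}$ in uniform approximation between grid points was established in \cite{MG}.

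Two of our ingredients are borrowed. The use of the Kaiser--Weis theorem in Lemma \ref{l:kernel} follows \cite[Lemma A.2]{CvN}, and scalar estimates like those of Lemma \ref{l:scalar} are classical \cite{Th}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains the hypotheses and the basic estimate for scalar kernels. Section \ref{sec:semigroup} applies it to the semigroup and its Euler approximation. The critical rate is proved in Section \ref{sec:critical}, and Theorems \ref{t:main} and \ref{t:lower} in Sections \ref{sec:pathwise} and \ref{sec:lower}. Section \ref{sec:heat} treats the heat equation. Two routine lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\n\cdot\n_p$ for the norm of $L^p(\Omega)$ or $L^p(\Omega;X)$. Spaces are complexified when necessary. Implied constants may depend on $X$, $A$, $T$, $L$ and the exponents, including moment exponents. They never depend on $n$, $x_0$ or the probability space.

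\subsection{Stochastic integration}
For an interval $I$ let $\gamma(I;H,X)=\gamma(L^2(I;H),X)$ be the space of $\gamma$-radonifying operators, and let $\gamma(I;X)=\gamma(I;\R,X)$; see \cite[Chapter 9]{HNVW}. Bounded operators on $X$ and bounded scalar functions on $I$ act on these spaces with at most their own norm. Also, $\n\varphi\otimes R\n_{\gamma(I;H,X)}=\n\varphi\n_{L^2(I)}\n R\n_{\gamma(H,X)}$. If $I$ is partitioned into intervals $I_k$, then type $\tau$ gives
\begin{equation}\label{type}
\n\Theta\n_{\gamma(I;H,X)}\lesssim\Big(\sum_k\n\Theta\n^\tau_{\gamma(I_k;H,X)}\Big)^{1/\tau}.
\end{equation}
By Minkowski's inequality the same holds for the $L^p(\Omega)$-norms of these quantities when $p\ge2$.

We use four known results. First, if $Y$ is \textsc{umd}, $1<p<\infty$ and $\Theta$ is adapted, then by \cite{NVW07}
\begin{equation}\label{BDG}
\Big\n\int_I\Theta\,dW_H\Big\n_{L^p(\Omega;Y)}\lesssim\n\Theta\n_{L^p(\Omega;\gamma(I;H,Y))}.
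\end{equation}
This applies to $Y=\gamma(\mathscr H,X)$, with a constant independent of the Hilbert space $\mathscr H$.

Second, for strongly measurable $\varphi:I\to\mathscr H$,
\begin{equation}\label{KW}
\n\varphi\otimes\Theta\n_{\gamma(I;H,\gamma(\mathscr H,X))}\lesssim\sup_{u\in I}\n\varphi(u)\n_{\mathscr H}\,\n\Theta\n_{\gamma(I;H,X)}.
\end{equation}
This combines \cite[Corollary 3.6]{KaW} with the Kalton--Weis multiplier theorem; see \cite[Theorems 2.2 and 2.3]{CvN}. It only requires finite cotype, which every \textsc{umd} space has.

Third, if $\xi$ is the centred Gaussian vector associated with $R\in\gamma(\mathscr H,X)$, then by Gaussian concentration \cite{Le}
\begin{equation}\label{conc}
\P\big(\n\xi\n>\n R\n_{\gamma(\mathscr H,X)}+x\n R\n_{\calL(\mathscr H,X)}\big)\le e^{-x^2/2},\qquad x\ge0.
\end{equation}

Fourth, we use Kolmogorov's criterion. If $Z(0)=0$ and $\n Z(t)-Z(s)\n_p\le B|t-s|^\alpha$, then for $0\le\gamma<\alpha-\frac1p$ a version of $Z$ has norm $\lesssim B$ in $L^p(\Omega;C^\gamma([0,T];X))$. By piecewise linear interpolation, the same is true on the grid with $c_\gamma$ in place of $C^\gamma$.

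\subsection{The equation}\label{ss:setting}
Our first hypothesis is:
\begin{itemize}
\item[\MA] $A$ generates an analytic $C_0$-semigroup $S$ on a \textsc{umd} space $X$ of type $\tau\in(1,2]$.
\end{itemize}
Choose $\omega\ge1$ and $\phi_0\in(\frac\pi2,\pi)$ such that $R_\la:=(\la-A)^{-1}$ exists and satisfies $\n R_\la\n\lesssim|\la|^{-1}$ on and to the right of the upward oriented contour $\Gamma=\{\omega+re^{\pm i\phi_0}:r\ge0\}$. The norm of $X_\theta$ is $\n(\omega-A)^\theta x\n$. Set
\[
\calQ:=\{(\omega-A)^{\theta_G}\}\ \text{ if }\theta_G\ge0,\qquad
\calQ:=\{\mu^{1+\theta_G}R_\mu:\mu\ge\omega\}\ \text{ if }\theta_G<0.
\]
For some $L\ge0$ and $\nu\in(0,\frac12]$, and all $s,t\in[0,T]$ and $x,y\in X$, we assume:
\begin{itemize}
\item[\MF] $\theta_F>-1+\kappa$, and $F:[0,T]\times X\to X_{\theta_F}$ satisfies $\n F(0,0)\n_{X_{\theta_F}}\le L$ and
\[
\n F(t,x)-F(s,y)\n_{X_{\theta_F}}\le L\n x-y\n+L|t-s|^\nu(1+\n x\n).
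\]
\item[\MG] $\theta_G>-\frac12$ and $G:[0,T]\times X\to\gamma(H,X_{-1})$. For each $Q\in\calQ$ the function $QG$ has values in $\gamma(H,X)$, $\n QG(0,0)\n_{\gamma(H,X)}\le L$, and
\begin{align}
\n QG(t,x)-QG(s,x)\n_{\gamma(H,X)}&\le L|t-s|^{\nu+\kappa}(1+\n x\n),\label{G1}\\
\n QG(\cdot,\phi)-QG(\cdot,\psi)\n_{\gamma(0,T;H,X)}&\le L\n\phi-\psi\n_{L^2(0,T;X)\cap\gamma(0,T;X)}\label{G2}
\end{align}
for all step functions $\phi,\psi:[0,T]\to X$.
\end{itemize}

\begin{remark}\label{r:compare}
The set $\calQ$ is bounded in $\calL(X_{\theta_G},X)$. Hence \MG{} follows from the corresponding estimates for $G$ itself in $X_{\theta_G}$. In particular the assumptions of \cite[Theorem 1.1]{CvN} imply ours, with the exponents $\theta_F\wedge0$, $\theta_G\wedge0$ and $\nu=\min\{1-\kappa+(\theta_F\wedge0),\frac12+(\theta_G\wedge0)\}$. Of the weighted Lipschitz conditions imposed there, we only need the one with trivial weight. The weaker formulation through $\calQ$ is what allows the endpoint $\theta_G=-\frac14$ for white noise. If $\tau=2$, then \eqref{G2} follows from an ordinary Lipschitz bound, because $L^2(0,T;\gamma(H,X))\hookrightarrow\gamma(0,T;H,X)$.
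\end{remark}

In proving upper bounds we may and shall assume
\begin{equation}\label{normal}
\theta_F<0,\qquad\theta_G<\tfrac12,\qquad0<\eta<1.
\end{equation}
Indeed, an exponent violating \eqref{normal} can be replaced by one slightly below the stated bound. This preserves the hypotheses and, since $\gamma<\frac12$ and $\nu\le\frac12$, changes neither $\zeta$ nor the order of $\eps_n$. We put $\vartheta:=\theta_G\wedge0$.

\subsection{A space of processes}
Let $2\le p<\infty$. For processes $\Theta$ with values in $\gamma(H,X)$ and $\phi$ with values in $X$ put
\[
[\Theta]:=\sup_I|I|^{-\frac12}\n\Theta\n_{L^p(\Omega;\gamma(I;H,X))},\qquad
\n\phi\n_\calN:=\sup_t\n\phi(t)\n_p+[\phi],
\]
where $I$ runs through the subintervals of $[0,T]$ and $H=\R$ in $[\phi]$. The adapted measurable processes with $\n\phi\n_\calN<\infty$ form a Banach space $\calN$. Note that $\n\varphi\otimes\xi\n_\calN\le2\sup|\varphi|\,\n\xi\n_p$ for a scalar function $\varphi$ and a random variable $\xi$. Drift and diffusion terms are measured by
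\[
\n f\n_F:=\sup_t\n f(t)\n_{L^p(\Omega;X_{\theta_F})},\qquad\n\Phi\n_G:=\sup_{Q\in\calQ}[Q\Phi].
\]
We abbreviate $F(\phi)=F(\cdot,\phi(\cdot))$, and likewise for $G$. Let $\un t$ be the largest grid point not exceeding $t$. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:nonlin}
We have $\n QG(t,x)\n_{\gamma(H,X)}\lesssim1+\n x\n$, uniformly in $Q\in\calQ$. For $\phi,\psi\in\calN$ and intervals $J$,
\begin{align}
\n F(\phi)\n_F+\n G(\phi)\n_G&\lesssim1+\n\phi\n_\calN,\label{growth}\\
\n1_J(F(\phi)-F(\psi))\n_F+\n1_J(G(\phi)-G(\psi))\n_G&\lesssim\n1_J(\phi-\psi)\n_\calN.\label{lip}
\end{align}
If $\phi(t)=\phi(\un t)$ for all $t$, then
\begin{equation}\label{freeze}
\n F(\phi)-F(\un{\,\cdot\,},\phi)\n_F+\n G(\phi)-G(\un{\,\cdot\,},\phi)\n_G\lesssim h^\nu(1+\n\phi\n_\calN).
\end{equation}
\end{lemma}

We say that a Borel function $k$ on $[0,T]^2$ has \emph{size} $(a,r)$ if $|k(t,u)|\le Ca\,e^{-c|t-u|/r}$, where $C,c>0$ are constants of the kind we suppress. If in addition $k(t,u)=0$ for $|t-u|>\delta$, then $k$ has size $(a,r\wedge\delta)$.

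\begin{lemma}\label{l:kernel}
Let $k$ have size $(a,r)$. For $X$-valued $f$ and adapted $\gamma(H,X)$-valued $\Theta$,
\begin{align*}
\Big\n\int_0^Tk(\cdot,u)f(u)\,du\Big\n_\calN&\lesssim ar^{1-\kappa}\sup_u\n f(u)\n_p,\\
\Big\n\int_0^Tk(\cdot,u)\Theta(u)\,dW_H(u)\Big\n_\calN&\lesssim ar^{\frac12}[\Theta].
\end{align*}
\end{lemma}

\begin{proof}
Split $k$ over the sets $\{lr\le|t-u|<(l+1)r\}$, $l\ge0$. Since $\sum_l(l+1)e^{-cl}<\infty$, it suffices to treat $|k|\le1_{\{|t-u|\le r\}}$, and we may assume $r\le T$. The bounds at a fixed time are then clear, using \eqref{BDG} for the second one.

Given an interval $I$, let $J$ be its $r$-neighbourhood in $[0,T]$. The function $\varphi(u)=k(\cdot,u)\in L^2(I)$ vanishes for $u\notin J$, and
\[
\n\varphi(u)\n_{L^2(I)}^2\le2(r\wedge|I|),\qquad|J|\le3(r\vee|I|).
\]
As an element of $\gamma(I;X)$, the stochastic term equals $\int_J\varphi\otimes\Theta\,dW_H$, as one sees by testing against $L^2(I)$ and $X^*$. By \eqref{BDG} in $\gamma(I;X)$ and \eqref{KW}, its $L^p$-norm is
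\[
\lesssim(r\wedge|I|)^{\frac12}(r\vee|I|)^{\frac12}[\Theta]=r^{\frac12}|I|^{\frac12}[\Theta].
\]

The deterministic term equals $\int_J\varphi\otimes f\,du$. If $|I|\le r$, its norm in $L^p(\Omega;\gamma(I;X))$ is $\lesssim r|I|^{1/2}\sup\n f\n_p$ by the triangle inequality. If $|I|>r$, divide $I$ into at most $2|I|/r$ intervals of length at most $r$. By \eqref{type} we obtain the factor $(|I|/r)^{1/\tau}r^{3/2}\le T^\kappa|I|^{1/2}r^{1-\kappa}$.
\end{proof}

\section{The semigroup and its Euler approximation}\label{sec:semigroup}

Let $\widetilde R_\la:=R_\la-\la^{-1}=\la^{-1}AR_\la$. On and to the right of $\Gamma$, the moment inequality gives
\begin{equation}\label{res1}
\n R_\la\n_{\calL(X_{\theta_F},X)}\lesssim|\la|^{-1-\theta_F},\qquad
\n\widetilde R_\la\n_{\calL(X_\theta,X)}\lesssim|\la|^{-1-\theta}\quad(0\le\theta<1).
\end{equation}
Put $P_\la=R_\la$ if $\theta_G\le0$, and $P_\la=\widetilde R_\la$ if $\theta_G>0$. Then $P_\la=B_\la Q_\la$ with $Q_\la\in\calQ$ and $\n B_\la\n_{\calL(X)}\lesssim|\la|^{-1-\theta_G}$. For $\theta_G\ge0$ this is clear from the above. For $\theta_G<0$ write $R_\la=[(\mu-A)R_\la]R_\mu$ with $\mu=|\la|+\omega$. Consequently
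\begin{equation}\label{res2}
\begin{gathered}
[P_\la\Phi]\lesssim|\la|^{-1-\theta_G}\n\Phi\n_G,\qquad[R_\la\Phi]\lesssim|\la|^{-1-\vartheta}\n\Phi\n_G,\\
\n P_\la G(t,x)\n_{\gamma(H,X)}\lesssim|\la|^{-1-\theta_G}(1+\n x\n).
\end{gathered}
\end{equation}

From now on $h$ is small. For $\la\in\Gamma$ set
\[
z_\la:=(1-h\la)^{-1},\qquad r_\la:=\max\{h,|\la|^{-1}\},
\]
so that $h/r_\la=\min\{1,h|\la|\}$. For $t>0$ and $m\ge1$,
\begin{equation}\label{dunford}
S(t)=\frac1{2\pi i}\int_\Gamma e^{\la t}R_\la\,d\la,\qquad E^m=\frac1{2\pi i}\int_\Gamma z_\la^mR_\la\,d\la.
\end{equation}
Replacing $R_\la$ by $\widetilde R_\la$ yields $S(t)-I$ and $E^m-I$. On $X_\eta$ these latter formulas hold for $t=0$ and $m=0$ as well, by closing the contour to the right. The following estimates are verified in the Appendix.

\begin{lemma}\label{l:scalar}
There is $c>0$ such that for $\la\in\Gamma$, $0\le t\le2T$ and integers $0\le m\le2n$:
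\begin{enumerate}
\item $|e^{\la t}|\lesssim e^{-c|\la|t}$, and $|z_\la^m|\lesssim(|\la|r_\la)^{-1}e^{-cmh/r_\la}$ if $m\ge1$;
\item $|e^{\la t}-1|\lesssim\min\{1,|\la|t\}$ and $|z_\la^m-1|\lesssim\min\{1,|\la|mh\}$;
\item $|e^{\la t}-z_\la^m|\lesssim(h/r_\la)e^{-ct/r_\la}$ if $|t-mh|\le h$.
\end{enumerate}
\end{lemma}

Splitting at $|\la|=1/h$, one also checks that
\begin{equation}\label{int}
\int_\Gamma\frac h{r_\la}\Big(\frac{r_\la}h\Big)^\epsilon|\la|^{-1-\beta}\,|d\la|\lesssim h^\beta\qquad(\beta>0,\ \epsilon\ge0,\ \beta+\epsilon<1).
\end{equation}

\subsection{Stability}
With $m(t,u):=(\un t-\un u)/h$, define
\begin{align*}
\calT^0(f,\Phi)(t)&:=\int_0^tS(t-u)\big[f(u)\,du+\Phi(u)\,dW_H(u)\big],\\
\calT^h(f,\Phi)(t)&:=\int_0^{\un t}E^{m(t,u)}\big[f(u)\,du+\Phi(u)\,dW_H(u)\big].
\end{align*}
By \eqref{dunford}, these are contour integrals of the convolutions of $R_\la f$ and $R_\la\Phi$ with the scalar kernels
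\[
k^0_\la(t,u)=1_{\{u<t\}}e^{\la(t-u)},\qquad k^h_\la(t,u)=1_{\{u<\un t\}}z_\la^{m(t,u)}.
\]
The estimates below show that the contour integrals of the stochastic integrands converge absolutely in $L^p(\Omega;\gamma(0,T;H,X))$. This gives the existence of the stochastic integrals and justifies the interchange.

\begin{proposition}\label{p:stab}
The following hold for $h=0$ and, uniformly, for small $h>0$.
\begin{enumerate}
\item There is $\epsilon>0$ such that, if $f$ and $\Phi$ vanish on $[0,a)$ and $a<b\le T$,
\[
\n1_{[0,b]}\calT^h(f,\Phi)\n_\calN\lesssim(b-a)^\epsilon(\n f\n_F+\n\Phi\n_G).
\]
\item If $0<\alpha<\min\{1+\theta_F,\frac12+\vartheta\}$ and $s<t$ (grid points if $h>0$), then
\[
\n\calT^h(f,\Phi)(t)-\calT^h(f,\Phi)(s)\n_p\lesssim(t-s)^\alpha(\n f\n_F+\n\Phi\n_G).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l:scalar}, $k_\la^h$ has size $(a_\la,r_\la)$ with $a_\la=(|\la|r_\la)^{-1}$, also for $h=0$. Since $r_\la\ge|\la|^{-1}$,
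\begin{equation}\label{sizes}
a_\la(r_\la\wedge\delta)^\sigma\le\delta^\epsilon|\la|^{\epsilon-\sigma},\qquad0\le\epsilon\le\sigma\le1.
\end{equation}

In (1) only $|t-u|\le\delta:=b-a$ contributes. By Lemma \ref{l:kernel}, \eqref{res1}, \eqref{res2} and \eqref{sizes}, the left-hand side is
\[
\lesssim\delta^\epsilon\int_\Gamma\Big(|\la|^{\epsilon-2+\kappa-\theta_F}\n f\n_F+|\la|^{\epsilon-\frac32-\vartheta}\n\Phi\n_G\Big)|d\la|.
\]
This converges if $0<\epsilon<\min\{1-\kappa+\theta_F,\frac12+\vartheta\}$.

For (2) let $\delta=t-s$ and write
\[
k_\la^h(t,u)-k_\la^h(s,u)=1_{[s,t)}(u)k_\la^h(t,u)+(z_\la^{\delta/h}-1)k_\la^h(s,u),
\]
with $e^{\la\delta}$ in place of $z_\la^{\delta/h}$ if $h=0$. The two kernels have sizes $(a_\la,r_\la\wedge\delta)$ and $(a_\la(|\la|\delta)^\alpha,r_\la)$, evaluated at $t$ and $s$ respectively. We bound the deterministic integrals by the $L^1$-norms of the kernels and the stochastic integrals by Lemma \ref{l:kernel}. By \eqref{sizes} this gives
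\[
\delta^\alpha\int_\Gamma\Big(|\la|^{\alpha-2-\theta_F}\n f\n_F+|\la|^{\alpha-\frac32-\vartheta}\n\Phi\n_G\Big)|d\la|,
\]
which is finite.
\end{proof}

\subsection{The error kernel}
Put
\begin{align*}
D(t,u)&:=1_{\{u<t\}}\big(S(t-u)-E^{m(t,u)\vee1}\big),\\
\ell_\la(t,u)&:=1_{\{u<t\}}\big(e^{\la(t-u)}-z_\la^{m(t,u)\vee1}\big).
\end{align*}
Then
\begin{equation}\label{diff}
(\calT^0-\calT^h)(f,\Phi)(t)=\int_0^tD(t,u)[f\,du+\Phi\,dW_H]+\int_{\un t}^tE[f\,du+\Phi\,dW_H].
\end{equation}
Since $\int_\Gamma\ell_\la\la^{-1}d\la=0$, we have $D=\frac1{2\pi i}\int_\Gamma\ell_\la R_\la\,d\la=\frac1{2\pi i}\int_\Gamma\ell_\la P_\la\,d\la$.

If $h|\la|\le1$, then $\ell_\la$ has size $(h|\la|,|\la|^{-1})$ by Lemma \ref{l:scalar}(3). Otherwise, by Lemma \ref{l:scalar}(1), it is a sum of two kernels of sizes $(1,|\la|^{-1})$ and $((h|\la|)^{-1},h)$. Each of these three sizes $(a,r)$ satisfies
\begin{equation}\label{ellsize}
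r\le r_\la,\qquad ar^{\frac12}\le\frac h{r_\la}|\la|^{-\frac12},\qquad ar\le\frac h{r_\la}|\la|^{-1}.
\end{equation}
Hence Lemma \ref{l:kernel}, \eqref{res2} and \eqref{int} give
\begin{equation}\label{Dstoch}
\Big\n\int_0^TD(\cdot,u)\Phi(u)\,dW_H(u)\Big\n_\calN\lesssim h^{\frac12+\theta_G}\n\Phi\n_G.
\end{equation}
Restricting to $t-u\ge\delta$ multiplies each $a$ by $e^{-c\delta/(2r)}\lesssim(r_\la/\delta)^\epsilon$, at the cost of halving $c$. So for $0<\epsilon<\frac12-\theta_G$ and $0\le b\le t-\delta$,
\begin{equation}\label{Dtail}
\Big\n\int_0^bD(t,u)\Phi(u)\,dW_H(u)\Big\n_p\lesssim h^{\frac12+\theta_G}(h/\delta)^\epsilon\n\Phi\n_G.
\end{equation}
Finally, \eqref{res1}, \eqref{ellsize} and \eqref{int} give
\begin{equation}\label{Ddet}
\int_0^t\n D(t,u)\n_{\calL(X_{\theta_F},X)}\,du+h\n E\n_{\calL(X_{\theta_F},X)}\lesssim h^{1+\theta_F}.
\end{equation}

\section{Convergence at the critical rate}\label{sec:critical}

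In this section $2\le p<\infty$, $x_0\in L^p(\Omega,\F_0;X_\eta)$, and $K:=1+\n x_0\n_{L^p(\Omega;X_\eta)}$.

\begin{lemma}\label{l:contr}
There is an equivalent norm on $\calN$ in which $\phi\mapsto\calT^h(F(\phi),G(\phi))$ has Lipschitz constant at most $\frac12$, for $h=0$ and all small $h>0$.
\end{lemma}

\begin{proof}
Call the map $\Lambda$. Let $b_i=iT/M$ and $N_i(\phi)=\n1_{[0,b_i]}\phi\n_\calN$ for $1\le i\le M$, and let $N_0=0$. On $[0,b_i]$ the process $\Lambda\phi$ depends only on $1_{[0,b_i]}\phi$. Split the integrands at $b_{i-1}$ and apply Proposition \ref{p:stab}(1) and \eqref{lip}. For $M$ large enough,
\[
N_i(\Lambda\phi-\Lambda\psi)\le C_1N_{i-1}(\phi-\psi)+\tfrac14N_i(\phi-\psi).
\]
The norm $\sum_{i=1}^M(4C_1)^{-i}N_i$ has the required property.
\end{proof}

The contour formula for $S(t)-I$ gives $\n S(\cdot)x_0\n_\calN\lesssim K$. So there is a unique mild solution in $\calN$,
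\[
U=S(\cdot)x_0+\calT^0(f,\Phi),\qquad f:=F(U),\quad\Phi:=G(U),
\]
and $\n U\n_\calN+\n f\n_F+\n\Phi\n_G\lesssim K$. By Proposition \ref{p:stab}(2), $U$ is continuous from $[0,T]$ to $L^p(\Omega;X)$. Under the assumptions of \cite{CvN} it is the solution considered there. Indeed, a dyadic decomposition of $(0,t)$ towards $t$ embeds $\calN$ into the weighted spaces in which uniqueness holds \cite[Theorem 2.7]{CvN}. If $x_0$ is merely $\F_0$-measurable with values in $X_\eta$, we define $U$ by solving separately on the sets
\begin{equation}\label{Bl}
B_l=\{2^l\le1+\n x_0\n_{X_\eta}<2^{l+1}\}\in\F_0,\qquad l\ge0.
\end{equation}

Let $V(t):=V^{(n)}_{\un t/h}$, $\hat f(t):=F(\un t,V(t))$ and $\hat\Phi(t):=G(\un t,V(t))$. By induction $V^{(n)}_j\in L^p(\Omega;X)$, so $V\in\calN$, and
\[
V(t)=E^{\un t/h}x_0+\calT^h(\hat f,\hat\Phi)(t).
\]
Thus
\begin{equation}\label{split}
U-V=\rho_0+\rho_F+\rho_G+Z,\qquad Z:=\calT^h(f-\hat f,\Phi-\hat\Phi),
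\end{equation}
where
\[
\rho_0(t):=(S(t)-E^{\un t/h})x_0,\quad\rho_F:=(\calT^0-\calT^h)(f,0),\quad\rho_G:=(\calT^0-\calT^h)(0,\Phi).
\]

\begin{proposition}\label{p:cons}
The process $\rho=\rho_0+\rho_F+\rho_G$ satisfies $\n\rho\n_\calN\lesssim h^\zeta K$. Almost surely,
\begin{equation}\label{pathdet}
\max_j\n\rho_0(t_j)+\rho_F(t_j)\n\lesssim h^\eta\n x_0\n_{X_\eta}+h^{1+\theta_F}\sup_u\n f(u)\n_{X_{\theta_F}}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Part 1: the initial value and the noise.}
Let $d_\la(t):=e^{\la t}-z_\la^{\un t/h}$. By Lemma \ref{l:scalar}(3),
\begin{equation}\label{d}
|d_\la(t)|\lesssim(h/r_\la)e^{-ct/r_\la}.
\end{equation}
We have $\rho_0=\frac1{2\pi i}\int_\Gamma d_\la\otimes\widetilde R_\la x_0\,d\la$. So \eqref{res1} and \eqref{int} give $\n\rho_0(t)\n\lesssim h^\eta\n x_0\n_{X_\eta}$ and $\n\rho_0\n_\calN\lesssim h^\eta K$. Together with \eqref{diff} and \eqref{Ddet}, this proves \eqref{pathdet}.

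Next, $E=h^{-1}R_{1/h}$ gives $[E\Phi]\lesssim h^\vartheta K$, and $1_{\{\un t\le u<t\}}$ has size $(1,h)$. By \eqref{diff}, \eqref{Dstoch} and Lemma \ref{l:kernel},
\[
\n\rho_G\n_\calN\lesssim h^{\frac12+\vartheta}K\lesssim h^\zeta K.
\]

{\bf Part 2: time regularity of the drift.}
By \eqref{Ddet}, $\n\rho_F(t)\n_p\lesssim h^{1+\theta_F}K$. Hence $\sup_t\n\rho(t)\n_p\lesssim h^\zeta K$. Since $U(t)-U(\un t)=\rho(t)-\rho(\un t)$, hypothesis \MF{} shows that $\bar f(t):=f(\un t)$ satisfies
\begin{equation}\label{fbar}
\n f-\bar f\n_F\lesssim h^\zeta K.
\end{equation}
Put $y_0=f(0)$ and $y_k=f(t_k)-f(t_{k-1})$. Letting $t\uparrow t_k$ in \eqref{fbar} gives $\n y_k\n_{L^p(\Omega;X_{\theta_F})}\lesssim h^\zeta K$ for $k\ge1$.

{\bf Part 3: the drift in $\calN$.}
A direct application of Lemma \ref{l:kernel} would lose a factor $h^{-\kappa}$. We avoid this by summing by parts. By Proposition \ref{p:stab}(1) and \eqref{fbar}, we may replace $f$ in $\rho_F$ by $\bar f=\sum_{k<n}1_{[t_k,T]}y_k$. The identity $h\la\sum_{m=1}^lz_\la^m=z_\la^l-1$ gives
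\[
\int_{t_k}^T(k_\la^0-k_\la^h)(t,u)\,du=1_{\{t_k\le t\}}\la^{-1}d_\la(t-t_k).
\]
Therefore, with $y(u):=h^{-1}y_{\un u/h}$, the process $(\calT^0-\calT^h)(\bar f,0)(t)$ equals
\[
\frac1{2\pi i}\int_\Gamma\la^{-1}\Big(d_\la(t)R_\la y_0+\int_h^T1_{\{\un u\le t\}}d_\la(t-\un u)R_\la y(u)\,du\Big)d\la.
\]
By \eqref{d} and \eqref{int}, the term containing $y_0$ has $\calN$-norm $\lesssim h^{1+\theta_F}K$. In the other term the kernel has size $(h/r_\la,r_\la)$, and $y$ is bounded by a multiple of $h^{\zeta-1}K$ in $L^p(\Omega;X_{\theta_F})$. Lemma \ref{l:kernel} bounds its $\calN$-norm by a multiple of
\[
h^{\zeta-1}K\int_\Gamma hr_\la^{-\kappa}|\la|^{-2-\theta_F}\,|d\la|\le h^\zeta K\int_\Gamma|\la|^{\kappa-2-\theta_F}\,|d\la|.
\]
The last integral is finite because $\theta_F>-1+\kappa$.
\end{proof}

\begin{theorem}\label{t:critical}
For all large $n$,
\[
\n U-V\n_\calN+\n f-\hat f\n_F+\n\Phi-\hat\Phi\n_G\lesssim n^{-\zeta}K.
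\]
In particular, $\max_j\n U(t_j)-V_j^{(n)}\n_p\lesssim n^{-\zeta}K$.
\end{theorem}

\begin{proof}
In \eqref{split} write
\[
Z=\calT^h\big(F(U)-F(V),G(U)-G(V)\big)+\calT^h\big(F(V)-\hat f,G(V)-\hat\Phi\big).
\]
Lemma \ref{l:contr} allows us to absorb the first term. Propositions \ref{p:stab} and \ref{p:cons} and \eqref{freeze} then give
\[
\n U-V\n_\calN\lesssim h^\zeta K+h^\nu(K+\n U-V\n_\calN).
\]
For small $h$ the last term is absorbed as well. The bounds for $f-\hat f$ and $\Phi-\hat\Phi$ follow from \eqref{lip} and \eqref{freeze}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:pathwise}

It suffices to treat bounded $x_0$ and large $p$. Indeed, $W_H$ remains a cylindrical Brownian motion under $\P(\,\cdot\mid B_l)$, with $B_l$ as in \eqref{Bl}. The bounded case and Jensen's inequality give, for every $p>0$,
\[
\E\big(\n u-v^{(n)}\n_{c_\gamma}^p\mid B_l\big)\lesssim(2^l\eps_n)^p,
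\]
and it remains to multiply by $\P(B_l)$ and sum.

So assume $1+\n x_0\n_{X_\eta}\le K$ almost surely. Then Section \ref{sec:critical} applies with every moment exponent. Proposition \ref{p:stab}(2), Theorem \ref{t:critical} and Kolmogorov's criterion show that $U$ has a continuous version and that, for each $q<\infty$ and all large $n$,
\begin{align}
\Big\n\sup_t\n U(t)\n\Big\n_q+\Big\n\max_j\n V_j^{(n)}\n\Big\n_q&\lesssim K,\label{apriori}\\
\big\n(Z(t_j))_{j=0}^n\big\n_{L^q(\Omega;c_\gamma)}&\lesssim h^\zeta K.\label{Z}
\end{align}
For \eqref{Z} we choose $\alpha>\gamma$ in Proposition \ref{p:stab}(2), and $q$ large. Thus the H\"older exponent costs nothing in the term $Z$. It remains to estimate the maximum of $\rho_G$.

\begin{proposition}\label{p:max}
For $2\le p<\infty$ and large $n$,
\[
\Big\n\max_j\n\rho_G(t_j)\n\Big\n_p\lesssim Kh^{\frac12+\theta_G}\sqrt{\log n}.
\]
Suppose in addition that for some $\theta'\in(\theta_G,0)$ and a Borel function $w:X\to[0,\infty]$,
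\begin{equation}\label{weak}
\mu^{1+\theta'}\n R_\mu G(t,x)\n_{\calL(H,X)}\le w(x)\qquad(\mu\ge\omega,\ t\in[0,T],\ x\in X),
\end{equation}
and that $\n\max_kw(V_k^{(N)})\n_{2p}\lesssim K$ for all large $N$. Then the factor $\sqrt{\log n}$ can be omitted.
\end{proposition}

\begin{proof}
{\bf Part 1: freezing on a coarser grid.}
Let $N=\lceil\sqrt n\rceil$, $\delta=T/N$ and $J_k=[k\delta,(k+1)\delta)$. Let $\Psi$ equal $\Psi_k:=G(k\delta,V_k^{(N)})$ on $J_k$. This is the process $\hat\Phi$ for the scheme with $N$ steps, so Theorem \ref{t:critical} gives, for every moment exponent,
\[
\n\Phi-\Psi\n_G\lesssim\delta^\zeta K,\qquad\n\Psi\n_G\lesssim K.
\]
Let $b_j$ be the largest multiple of $\delta$ in $[0,t_j-\delta]$, or $0$ if there is none. By \eqref{diff},
\begin{equation}\label{three}
\rho_G(t_j)=\int_0^{t_j}D(t_j,\cdot)(\Phi-\Psi)\,dW_H+\int_0^{b_j}D(t_j,\cdot)\Psi\,dW_H+\sum_k\xi_{jk}.
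\end{equation}
Here $\xi_{jk}=\int_{J_k}D(t_j,u)\Psi_k\,dW_H(u)$, and the sum runs over the at most two intervals $J_k$ that meet $(b_j,t_j)$.

{\bf Part 2: the remainder terms.}
Both $\delta$ and $h/\delta$ are of order $n^{-1/2}$. By \eqref{Dstoch} and \eqref{Dtail}, the first two terms in \eqref{three} have $L^q$-norm $\lesssim Kh^{\frac12+\theta_G}n^{-2\epsilon}$, for some $\epsilon>0$ independent of $q$. Taking the maximum over $j$ costs at most $n^{1/q}$. For $q\ge\max\{p,1/\epsilon\}$, the maxima therefore have $L^q$-norm $\lesssim Kh^{\frac12+\theta_G}n^{-\epsilon}$.

{\bf Part 3: the Gaussian terms.}
Conditionally on $\F_{k\delta}$, the variable $\xi_{jk}$ is centred Gaussian. Let $m_{jk}$ be the $\gamma$-norm, and $\sigma_{jk}\le m_{jk}$ the operator norm, of $D(t_j,\cdot)\Psi_k:L^2(J_k;H)\to X$. By \eqref{ellsize}, \eqref{res2} and \eqref{int},
\begin{equation}\label{mjk}
m_{jk}\le\int_\Gamma\n\ell_\la(t_j,\cdot)\n_{L^2}\n P_\la\Psi_k\n_{\gamma(H,X)}\,|d\la|\lesssim h^{\frac12+\theta_G}\big(1+\n V_k^{(N)}\n\big).
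\end{equation}
Let $\chi_n$ be the maximum of the at most $2n$ variables $(\n\xi_{jk}\n-m_{jk})^+/\sigma_{jk}$, with $0/0=0$. Applying \eqref{conc} conditionally gives
\begin{equation}\label{chi}
\P(\chi_n>x)\le2ne^{-x^2/2},\qquad\text{hence}\qquad\n\chi_n\n_{2p}\lesssim\sqrt{\log n}.
\end{equation}
Moreover,
\begin{equation}\label{ximax}
\max_{j,k}\n\xi_{jk}\n\le\max_{j,k}m_{jk}+\chi_n\max_{j,k}\sigma_{jk}.
\end{equation}
The first assertion follows from \eqref{mjk}, \eqref{apriori} and the Cauchy--Schwarz inequality.

Under \eqref{weak}, the factorisation of $R_\la$ used for \eqref{res2} gives $\n R_\la\Psi_k\n_{\calL(H,X)}\lesssim|\la|^{-1-\theta'}w(V_k^{(N)})$. Repeating \eqref{mjk} with operator norms yields $\sigma_{jk}\lesssim h^{\frac12+\theta'}w(V_k^{(N)})$. Since $h^{\theta'-\theta_G}\sqrt{\log n}\lesssim1$, the second assertion follows from \eqref{ximax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
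We have $\n x\n_{c_\gamma}\le(1+2h^{-\gamma})\max_j\n x_j\n$. Apply this to $\rho$ in \eqref{split}, and use \eqref{pathdet}, \eqref{apriori}, \eqref{Z} and Proposition \ref{p:max}. This gives
\[
\n u-v^{(n)}\n_{L^p(\Omega;c_\gamma)}\lesssim K\Big(h^\zeta+h^{-\gamma}\big(h^\eta+h^{1+\theta_F}+h^{\frac12+\theta_G}\sqrt{\log n}\big)\Big)\lesssim K\eps_n.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:as}
Let the exponents be as in Theorem \ref{t:main}, and let $x_0$ be any $\F_0$-measurable $X_\eta$-valued random variable. For every $\delta<\zeta$, almost surely
\[
\n u-v^{(n)}\n_{c_\gamma}=O(n^{-\delta}+\eps_n).
\]
In particular, the almost sure rate is $\eps_n$ itself if $\min\{\eta,1+\theta_F,\frac12+\theta_G\}-\gamma<\zeta$.
\end{corollary}

\begin{proof}
We may assume that $x_0$ is bounded. We use Chebyshev's inequality with high moments, and the Borel--Cantelli lemma. Almost surely, $\n Z\n_{c_\gamma}=O(n^{-\delta})$ by \eqref{Z}, the maxima in Part 2 above are $O(h^{\frac12+\theta_G})$, and $\chi_n=O(\sqrt{\log n})$ by \eqref{chi}. Also $\max_j\n V_j^{(n)}\n=O(1)$ by Theorem \ref{t:main}. Now apply the pathwise bounds \eqref{pathdet}, \eqref{mjk} and \eqref{ximax}.
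\end{proof}

\section{Proof of Theorem \ref{t:lower}}\label{sec:lower}

\begin{proof}
Here $h=1/n$, $hAe_n=-e_n$ and $\n e_n\n_{X_\theta}\eqsim n^\theta$. For (1) it suffices to attain each of the four terms of $\eps_n$ separately. Data that are not specified are zero.

{\bf Part 1: the deterministic terms.}
For $F(t,x)=h^\nu|\sin(\pi t/h)|e_0$ the scheme vanishes, while $U(1)=\frac2\pi h^\nu e_0$. For $x_0=n^{-\eta}e_n$ the error at $t_1$ is $(e^{-1}-\frac12)n^{-\eta}e_n$. For $F=n^{-\theta_F}e_n$ it is $(\frac12-e^{-1})n^{-1-\theta_F}e_n$. As the error at $t_0$ is zero, the H\"older quotient gains a factor $n^\gamma$ in the last two cases.

{\bf Part 2: the noise term.}
Let $G=n^{-\theta_G}e_n$, and let $\mathscr G$ be generated by $\Delta W_1,\dots,\Delta W_n$. The variables
\[
\xi_j=\int_{t_{j-1}}^{t_j}\big(e^{-(t_j-u)/h}-(1-e^{-1})\big)\,dW(u)
\]
are independent centred Gaussians, with variance a fixed positive multiple of $h$. Their integrands have mean zero, so they are independent of $\mathscr G$. Define $y_0=0$ and $y_j=e^{-1}y_{j-1}+\xi_j$. For every $\mathscr G$-measurable $v$ we have $u-v=n^{-\theta_G}ye_n+v'$, with $v'$ again $\mathscr G$-measurable. Since $y$ is symmetric and independent of $v'$,
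\[
\P(\n u-v\n_{c_\gamma}\ge x)\ge\tfrac12\P(n^{-\theta_G}\n y\n_{c_\gamma}\ge x).
\]
The increments $d_j=y_j-y_{j-1}$ satisfy $d_j-e^{-1}d_{j-1}=\xi_j-\xi_{j-1}$. Hence
\[
\n y\n_{c_\gamma}\ge\tfrac12n^\gamma\max_{1\le i\le n/2}|\xi_{2i}-\xi_{2i-1}|.
\]
This maximum of independent Gaussians exceeds $c\sqrt{h\log n}$ with probability at least $\frac12$. This proves (1) and (2).

{\bf Part 3: a fixed equation.}
For $F=0$ and $x_0=0$, the maps $G\mapsto a_n^{-1}(u-v^{(n)})$ are bounded and linear from $X_{\theta_G}$ to $L^1(\Omega;c^{(n)}_\gamma)$. Their norms tend to infinity by Part 2. The uniform boundedness principle gives (3).
\end{proof}

\begin{remark}[Time-independent coefficients, and $\gamma\ge\frac12$]
Let $X=\R^2$, $A=0$, $F=0$, $x_0=0$ and $G(x)=(1,x_1)$. The second component of the error at $t_j$ is $\frac12\sum_{i\le j}((\Delta W_i)^2-h)$. At $j=n$ this has order $n^{-1/2}$, so the first term of $\eps_n$ is also needed for time-independent coefficients. Its largest increment has order $h\log n$, so the error in $c_\gamma$ is at least of order $n^{-(1-\gamma)}\log n$. Theorem \ref{t:main} therefore fails at $\gamma=\frac12$. For $\gamma\ge\frac12$, time-independent coefficients and sufficiently regular data, the theorem still gives the optimal exponent $1-\gamma$ up to an arbitrarily small loss. This follows from $\n x\n_{c_\gamma}\lesssim n^{\gamma-\gamma'}\n x\n_{c_{\gamma'}}$ with $\gamma'<\frac12$ close to $\frac12$.
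\end{remark}

\begin{remark}[The exponent $\nu+\kappa$ in \eqref{G1}]
Let $X=\ell^\tau$, $H=\R$, $T=1$, $A=0$, $F=0$ and $x_0=0$. For $0<\beta\le1$ let $G(t)=h^\beta|\sin(\pi t/h)|e_j$ on $[t_{j-1},t_j]$. Then $G$ is $\beta$-H\"older uniformly in $n$, the scheme vanishes, and $\n U(1)\n_\tau\eqsim n^{1/\tau}h^{\beta+1/2}=h^{\beta-\kappa}$. So the rate $n^{-\nu}$ requires $\beta\ge\nu+\kappa$.
\end{remark}

\begin{remark}[The condition $\theta_F>-1+\kappa$]
Suppose $\tau<2$ and $\sigma:=\kappa-1-\theta_F>0$. Let $X=\ell^\tau\oplus\ell^\tau$, with coordinates indexed by $l\ge0$ and $0\le k<2^l$. Let $H=\R$, $T=1$, $x_0=0$, and
\begin{gather*}
A(x,y)=((-2^lx_{lk}),0),\qquad G(x,y)=(0,x),\\
F(t)=\big((2^{-l(\theta_F+\sigma)}\psi(2^lt-k)),0\big),
\end{gather*}
where $\psi$ is the tent function supported on $[0,1]$. All hypotheses except the bound on $\theta_F$ hold, with $\theta_G=0$ and any $\nu<\sigma\wedge\frac12$. The coordinates $x_{lk}(t)$ of a solution are deterministic, and $x_{lk}\gtrsim2^{-l\kappa}$ on an interval of length $2^{-l-1}$. Hence
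\[
\sum_{l,k}\n x_{lk}\n_{L^2(0,1)}^\tau\gtrsim\sum_l2^l\,2^{-l}=\infty.
\]
By Fernique's theorem, the Gaussian sequence $y_{lk}(1)=\int_0^1x_{lk}\,dW$ does not define an $\ell^\tau$-valued random variable. So \eqref{SEE} has no solution in $X$.
\end{remark}

\section{Example: the heat equation with space-time white noise}\label{sec:heat}

Consider
\begin{equation}\label{heat}
\partial_tu=\partial_\xi^2u+b(t,\xi,u)+g(t,\xi,u)\dot w,\qquad u(0)=u_0,
\end{equation}
on $(0,1)$ with Dirichlet boundary conditions, where $\dot w$ is space-time white noise. We assume that $b$ and $g$ are measurable, and that for $\varphi\in\{b,g\}$,
\[
|\varphi(0,\xi,0)|\le L,\qquad|\varphi(t,\xi,x)-\varphi(s,\xi,y)|\le L|x-y|+L|t-s|^{\frac14}(1+|x|).
\]
Fix $2\le q<\infty$. Let $A$ be the Dirichlet Laplacian on $L^q=L^q(0,1)$, and let $Y_\beta=D((-A)^\beta)$, a Bessel potential space of smoothness $2\beta$. We take $H=L^2$ and $F(t,x)=b(t,\cdot,x)$, and $G(t,x)$ is multiplication by $g(t,\cdot,x)$.

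\begin{theorem}\label{t:heat}
Let $0<p<\infty$, and let $\beta,\gamma\ge0$ satisfy $\beta+\gamma<\frac14$. For $u_0\in L^p(\Omega,\F_0;Y_{1/4})$ and large $n$,
\[
\big(\E\n u-v^{(n)}\n^p_{c_\gamma^{(n)}([0,T];Y_\beta)}\big)^{\frac1p}\lesssim n^{-(\frac14-\beta-\gamma)}\big(1+\n u_0\n_{L^p(\Omega;Y_{1/4})}\big).
\]
For $b=0$, $g=1$ and $u_0=0$, the reverse inequality holds as well.
\end{theorem}

\begin{proof}
{\bf Part 1: the hypotheses.}
Take $X=Y_\beta$. This is a \textsc{umd} space of type $2$, so $\kappa=0$. Condition \MF{} holds with $\theta_F=-\beta$ and $\nu=\frac14$, and we take $\eta=\frac14-\beta$.

The kernel of $S(t)$ is dominated by the Gauss kernel $p_t$. Let $M_m$ denote multiplication by $m$. The identification $\gamma(L^2,L^q)\simeq L^q(0,1;L^2)$ and Young's inequality give
\[
\n S(t)M_m\n_{\gamma(L^2,L^q)}\lesssim\n p_t^2*m^2\n_{L^{q/2}}^{\frac12}\le\n p_t\n_{L^2(\R)}\n m\n_{L^q}\lesssim t^{-\frac14}\n m\n_{L^q}.
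\]
By analyticity, replacing $L^q$ by $Y_\beta$ on the left costs a factor $t^{-\beta}$. Taking Laplace transforms,
\[
\n R_\mu M_m\n_{\gamma(L^2,Y_\beta)}\lesssim\mu^{-\frac34+\beta}\n m\n_{L^q}.
\]
By Remark \ref{r:compare}, \MG{} holds with $\theta_G=-\frac14-\beta$. Theorem \ref{t:main} now gives the upper bound with an extra factor $\sqrt{\log n}$.

{\bf Part 2: removing the logarithm.}
As in Section \ref{sec:pathwise}, we may assume $1+\n u_0\n_{Y_{1/4}}\le K$. Choose $r\in(q,\infty)$ with $Y_{1/8}\hookrightarrow L^r$, and put $\epsilon=\frac12(\frac1q-\frac1r)\in(0,\frac14)$. For $m\in L^r$, the operator $M_m$ maps $L^2$ into $L^a$, where $\frac1a=\frac12+\frac1r$. Also $\n S(t)\n_{\calL(L^a,L^q)}\lesssim t^{-\frac14+\epsilon}$. Arguing as in Part 1,
\[
\n R_\mu M_m\n_{\calL(L^2,Y_\beta)}\lesssim\mu^{-\frac34+\beta-\epsilon}\n m\n_{L^r}.
\]
So \eqref{weak} holds with $\theta'=\theta_G+\epsilon$ and $w(x)=C(1+\n x\n_{L^r})$. The required moment bound for $w(V_k^{(N)})$ is \eqref{apriori}, applied in the state space $Y_{1/8}$. The second assertion of Proposition \ref{p:max} removes the logarithm from the proof of Theorem \ref{t:main}.

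{\bf Part 3: the lower bound.}
Let $\la_k=\pi^2k^2$. Since $L^q\hookrightarrow L^2$,
\[
\E\n U(t_1)-V_1^{(n)}\n_{Y_\beta}^2\gtrsim\sum_{k\ge1}\la_k^{2\beta}\int_0^h\big(e^{-\la_ks}-(1+h\la_k)^{-1}\big)^2ds.
\]
There are $\gtrsim h^{-1/2}$ indices with $1\le h\la_k\le4$, and each contributes $\gtrsim h^{1-2\beta}$. The sum is therefore $\gtrsim h^{\frac12-2\beta}$. All moments of a Gaussian vector are comparable, and the H\"older quotient between $t_0$ and $t_1$ supplies the factor $h^{-\gamma}$.
\end{proof}

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{l:nonlin}]
The assertions about $F$ are immediate from \MF. Fix $Q\in\calQ$; all bounds will be uniform in $Q$.

Let $\Theta=QG(\cdot,x)$ and let $I$ be an interval. Let $\Theta_l$ be the left-point step approximation of $\Theta$ on $2^l$ equal subintervals of $I$. By \eqref{type} and \eqref{G1},
\[
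\n\Theta_l-\Theta_{l-1}\n_{\gamma(I;H,X)}\lesssim2^{l/\tau}(2^{-l}|I|)^{\frac12+\nu+\kappa}(1+\n x\n)=2^{-l\nu}|I|^{\frac12+\nu+\kappa}(1+\n x\n).
\]
Summing over $l$ and using \eqref{G1} once more, we find for $I\subseteq[t-\delta,t+\delta]$ that
\begin{equation}\label{A1}
\n QG(\cdot,x)-QG(t,x)\n_{\gamma(I;H,X)}\lesssim|I|^{\frac12}\delta^{\nu+\kappa}(1+\n x\n).
\end{equation}

Apply \eqref{G2} to $1_Ix$ and $1_Iy$, divide by $|I|^{1/2}$, and shrink $I$ to $t$. By \eqref{A1} this gives
\[
\n QG(t,x)-QG(t,y)\n_{\gamma(H,X)}\lesssim\n x-y\n,
\]
and hence the linear growth bound. Step functions are dense in $L^2(0,T;X)\cap\gamma(0,T;X)$, so \eqref{G2} extends to this space; the pointwise Lipschitz bound identifies the limit.

Now apply \eqref{G2} to $1_{I\cap J}\phi$ and $1_{I\cap J}\psi$ and take $L^p(\Omega)$-norms. Since $p\ge2$, we have $\n\phi\n_{L^p(\Omega;L^2(I;X))}\le|I|^{1/2}\sup_t\n\phi(t)\n_p$, and \eqref{lip} follows. Taking $\psi=0$, and using \eqref{A1} with $x=0$, gives \eqref{growth}.

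For \eqref{freeze}, apply \eqref{A1} with $\delta=h$ on each grid interval. If $|I|\le h$, at most two grid intervals are involved and the bound is immediate. If $|I|>h$, at most $3|I|/h$ are involved, and \eqref{type} produces the factor
\[
(|I|/h)^{\frac1\tau}h^{\frac12+\nu+\kappa}=|I|^{\frac1\tau}h^\nu\le T^\kappa|I|^{\frac12}h^\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:scalar}]
On $\Gamma$ we have $\operatorname{Re}\la\le C_1-c_1|\la|$ with $c_1>0$. This gives the bound for $e^{\la t}$. For $C_1h\le\frac12$ it also gives
\[
|1-h\la|\ge(1-C_1h)(1+c_1h|\la|),\qquad\text{so that}\qquad|z_\la^m|\lesssim(1+c_1h|\la|)^{-m}.
\]
The right-hand side is at most $e^{-cmh|\la|}$ if $h|\la|\le1$. If $h|\la|>1$ and $m\ge1$, it is at most $(c_1h|\la|)^{-1}(1+c_1)^{1-m}$. This proves (1).

Assertion (2) follows from (1) and the identities $e^{\la t}-1=\la\int_0^te^{\la s}ds$ and $z_\la^m-1=h\la\sum_{l=1}^mz_\la^l$.

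If $h|\la|>1$, then (3) follows from (1) and the triangle inequality. If $h|\la|\le1$, then $|e^{h\la}-z_\la|\lesssim h^2|\la|^2$. Telescoping and (1) give
\[
|e^{\la mh}-z_\la^m|\lesssim mh^2|\la|^2e^{-c|\la|mh}\lesssim h|\la|e^{-c|\la|mh/2}.
\]
Finally, $|e^{\la t}-e^{\la mh}|\lesssim h|\la|e^{-c|\la|t}$ by the mean value inequality. Decreasing $c$ completes the proof.
\end{proof}

\end{document}
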